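\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Ind}{\mathrm{Ind}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\bf A short proof of the resolution theorem for reverse time migration on locally rough surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the imaging of a locally perturbed plane by single-frequency reverse time migration (RTM). Li, Wu and Yang proved that their imaging functional equals the far-field energy of a certain scattered wave, up to a remainder that decays with the radii of the source and receiver curves. We give one short proof for sound-soft, sound-hard and penetrable surfaces. It rests on two exact identities on large circles, and no integral over the rough surface has to be estimated. For penetrable surfaces, an integration by parts replaces the steepest descent analysis of the two-layered Green's function, and the remainder at radius $\rho$ improves from $O(\rho^{-1/4})$ to $O(\rho^{-1/2}\log\rho)$. For the far-field functional the remainder is zero.
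\end{abstract}

\section{Introduction}

Locating a rough surface by means of scattered sound is a basic task in geophysical exploration. This paper concerns the resolution analysis of reverse time migration (RTM) for this task, in two dimensions and at a fixed frequency.

Let $f$ be Lipschitz with compact support. Its graph $\Gamma=\{x_2=f(x_1)\}$ is a local perturbation of $\Gamma_0=\{x_2=0\}$. We write $\Omega_1$ and $\Omega_2$ for the regions above and below $\Gamma$, and $\kappa_1,\kappa_2>0$ for their wave numbers. For an impenetrable surface, a source $F$ generates a field $u$ with
\begin{equation}\label{imp}
\Delta u+\kappa^2u=-F\quad\text{in }\Omega_1,\qquad \mathcal Bu=0\quad\text{on }\Gamma .
\end{equation}
Here $\kappa=\kappa_1$, and $\mathcal Bu=u$ (sound-soft) or $\mathcal Bu=\partial_\nu u$ (sound-hard). For a penetrable surface,
\begin{equation}\label{pen}
\Delta u+\kappa^2u=-F\quad\text{in }\R^2,\qquad \kappa=\kappa_j\quad\text{in }\Omega_j .
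\end{equation}
Let $\Sigma$ be the upper unit semicircle for \eqref{imp} and the unit circle for \eqref{pen}. We call $u$ \emph{radiating} if
\begin{equation}\label{src}
\partial_\rho u-\ii\kappa u=o(\rho^{-1/2})\qquad\text{as }\rho=|x|\to\infty,
\end{equation}
uniformly in $\hat x=x/|x|\in\Sigma$. For $\hat x\in\Sigma$, the symbol $\kappa(\hat x)$ denotes the wave number at infinity in that direction.

The direct problem is well understood; see \cite{ZZ13,DLLY17,QZZ19} for \eqref{imp} and \cite{BHY18,LYZ21,YLZ22} for \eqref{pen}. We use its well-posedness in the following standard form, for $\Gamma$, for $\Gamma_0$, and for the reference surface $\Gamma_R$ of Section 2.
\begin{itemize}
\item[(W)] If $F$ is a bounded functional on $H^1$ supported in a fixed disc, there is a unique radiating solution. Its $H^1$ norm on each bounded set is at most a constant times the norm of $F$. The solution operator has a symmetric kernel, the Green's function.
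\end{itemize}

For bounded obstacles, the resolution of RTM was analysed by Chen, Chen and Huang \cite{CCH13}. Li, Wu and Yang \cite{LWY22} extended the method to locally rough surfaces and proved the resolution theorem in their Theorems 2.4 and 3.4. Interfaces with buried obstacles are treated in \cite{LY22,LWY25}, again through a Helmholtz--Kirchhoff identity. The proofs in \cite{CCH13,LWY22,LY22} represent the data by an integral over the scatterer, insert that identity twice, and estimate the resulting cross terms. In \cite{LWY22}, impenetrable surfaces require boundary integrals, while penetrable ones require a separate argument with the Lippmann--Schwinger equation. The latter also relies on an adaptation of the uniform asymptotics of \cite{LYZZ22}, which come from a steepest descent analysis near the critical angles.

In this paper we reprove both theorems of \cite{LWY22} by a single argument, which takes place outside a disc containing the perturbation. Green's formula gives two exact identities at infinite radius (Lemma \ref{exact}). The theorem follows by comparing an inner product on a large circle with its limit. This comparison needs the far-field expansion of the \emph{flat} Green's function only, and only on average over the angle. In that form the expansion is elementary, and the critical angles need no separate treatment.

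Several ingredients are classical. The splitting $2\ii\Ima G=G-\overline G$ inside Green's formula is the device used to prove the Helmholtz--Kirchhoff identity in \cite[Lemma 3.1]{CCH13}; we apply it to the total field. Our second identity is a form of the optical theorem, which Liu \cite[Section 2.3]{Liu17} used to analyse far-field RTM for bounded scatterers. The reduction to the flat problem by a cut-off is standard in scattering theory \cite{DZ19}. The integration by parts in Section 3 is the one behind van der Corput's lemma \cite[Chapter VIII]{Stein}, and estimates of that type were used for imaging in \cite{CH17}. Our contribution is to combine these tools into a proof that avoids the rough surface and the critical angles.

Section 2 treats the near-field and far-field functionals for all three kinds of surface. Section 3 proves the one estimate that is specific to the penetrable case, and Section 4 contains closing remarks.

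\section{The RTM for impenetrable and penetrable locally rough surfaces}

\subsection{The near-field reconstruction}

We recall the setting of \cite{LWY22}. The sampling rectangle $S$ contains the perturbed part of $\Gamma$, and $\overline S$ lies in the disc $B_R=\{|x|<R\}$. The reference surface $\Gamma_R$ is obtained from $\Gamma_0$ by replacing the segment $|x_1|<R$ with the lower half of $\partial B_R$. Let $U$, $G$ and $G_0$ be the Green's functions for $\Gamma$, $\Gamma_R$ and $\Gamma_0$, respectively, and put $V=U-G$.

The sources lie on $\Gamma_s=R_s\Sigma$ and the receivers on $\Gamma_r=R_r\Sigma$, where $R<R_s\le R_r$. Back-propagation and cross-correlation of the data $V(x_r,x_s)$ produce the functional
\begin{equation}\label{ind}
\widetilde{\Ind}(z)=-\Ima\int_{\Gamma_r}\!\int_{\Gamma_s}\kappa(x_r)\kappa(x_s)\,G(z,x_s)G(z,x_r)\overline{V(x_r,x_s)}\dd s(x_s)\dd s(x_r).
\end{equation}

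For $z\in S$, let $\psi=\psi(\cdot,z)$ be the wave scattered by $\Gamma$ when the incident field is $\Ima G(\cdot,z)$. In the impenetrable cases, $\psi$ is the radiating solution of
\begin{equation}\label{psi1}
\Delta\psi+\kappa_1^2\psi=0\quad\text{in }\Omega_1,\qquad \mathcal B\psi=-\mathcal B\Ima G(\cdot,z)\quad\text{on }\Gamma;
\end{equation}
the boundary data vanish on $\Gamma\cap\Gamma_R$. In the penetrable case, $\psi$ is the radiating solution of
\begin{equation}\label{psi2}
\Delta\psi+\kappa^2\psi=(\kappa_1^2-\kappa_2^2)\,\mathbf 1_{D_R}\Ima G(\cdot,z)\quad\text{in }\R^2,
\end{equation}
where $D_R$ is the region between $\Gamma_R$ and $\Gamma$. (The statement of \cite[Theorem 3.4]{LWY22} uses $-\psi$, which has the same far-field energy.) In each case, $\Ima G(\cdot,z)+\psi$ solves the problem for $\Gamma$ with $F=0$.

Let $E$ be the exterior of $\overline{B_R}$ in the penetrable case, and the upper half of this exterior otherwise. The problems for $\Gamma$, $\Gamma_R$ and $\Gamma_0$ coincide in $E$. We call $u$ \emph{outgoing} if it is a radiating solution of this common problem in $E$ with no source; in the impenetrable cases this includes $\mathcal Bu=0$ on the flat part of $\partial E$. The functions $\psi$, $G(\cdot,z)$ for $z\in S$, and $V(\cdot,y)$ for $y\in E$ are outgoing. Put
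\[
A=\{x\in E: R+1<|x|<R+2\},\qquad \|u\|=\|u\|_{L^2(A)},\qquad R_0=2R+4 .
\]
Constants $C$ may depend on $\Gamma$, $S$, $R$ and the wave numbers, but not on $z$, $R_s$ or $R_r$. Finally, let $\Phi(x,y)=\frac{\ii}{4}H_0^{(1)}(\kappa_1|x-y|)$.

From (W) we have the usual bounds
\begin{equation}\label{bounds}
\sup_{y\in A}\|V(\cdot,y)\|\le C,\qquad \sup_{z\in S}\|G(\cdot,z)\|_{H^1(E\cap B_{R_0})}\le C .
\end{equation}
Indeed, let $\chi$ be a radial cut-off supported in $\{|x|>R\}$ and equal to one near $\overline A$. Then $U(\cdot,y)-\chi G_0(\cdot,y)$ and $G(\cdot,y)-\chi G_0(\cdot,y)$ have sources bounded in $L^2$, and their difference is $V(\cdot,y)$. For the second bound, subtract $\chi\Phi(\cdot,z)$ from $G(\cdot,z)$, now with $\chi\in C_0^\infty(B_R)$ equal to one near $\overline S$.

Our first lemma concerns the flat surface only. Set
\[
\varepsilon(\rho)=\begin{cases}\rho^{-1}&\text{in the impenetrable cases},\\ \rho^{-1/2}\log(2+\rho)&\text{in the penetrable case}.\end{cases}
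\]

\begin{lemma}\label{flat}
Let $K_\rho(\hat x,y)=\rho^{1/2}e^{-\ii\kappa(\hat x)\rho}G_0(\rho\hat x,y)$. There is a function $G_0^\infty$ such that, for $y\in A$ and $\rho\ge R_0$,
\[
|K_\rho(\hat x,y)|+|G_0^\infty(\hat x,y)|\le C,\qquad \int_\Sigma|K_\rho(\hat x,y)-G_0^\infty(\hat x,y)|\dd s(\hat x)\le C\varepsilon(\rho).
\]
\end{lemma}

\begin{proof}
In the impenetrable cases, $G_0(x,y)=\Phi(x,y)\mp\Phi(x,y')$ with $y'=(y_1,-y_2)$. The claim follows from the Hankel asymptotics \cite{CK19}
\begin{equation}\label{hankel}
\rho^{1/2}e^{-\ii\kappa_1\rho}\,\Phi(\rho\hat x,y)=\frac{e^{\ii\pi/4}}{\sqrt{8\pi\kappa_1}}\,e^{-\ii\kappa_1\hat x\cdot y}+O(\rho^{-1}).
\end{equation}
The penetrable case is proved in Section 3.
\end{proof}

Write $u_\rho(\hat x)=\rho^{1/2}e^{-\ii\kappa(\hat x)\rho}u(\rho\hat x)$. The far-field pattern $u^\infty$ is the limit of $u_\rho$ as $\rho\to\infty$. We use the inner products
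\[
\ip uv_\rho=\int_{\rho\Sigma}\kappa\,u\overline v\dd s=\int_\Sigma\kappa\,u_\rho\overline{v_\rho}\dd s,\qquad
\ip uv_\infty=\int_\Sigma\kappa\,u^\infty\overline{v^\infty}\dd s,
\]
and the antisymmetric bilinear form
\[
[u,v]=\int_{\rho\Sigma}(v\,\partial_\rho u-u\,\partial_\rho v)\dd s\qquad(\rho\text{ large}).
\]
If $u$ and $v$ solve the source-free problem outside some disc, Green's theorem shows that $[u,v]$ does not depend on $\rho$.

\begin{lemma}\label{pair}
Let $u$ and $v$ be outgoing. Then $\|u^\infty\|_{L^\infty(\Sigma)}\le C\|u\|$, and for $\rho\ge R_0$,
\begin{equation}\label{est}
|\ip uv_\rho|\le C\|u\|\|v\|,\qquad |\ip uv_\rho-\ip uv_\infty|\le C\varepsilon(\rho)\|u\|\|v\| .
\end{equation}
Moreover,
\begin{equation}\label{wr}
[u,v]=0,\qquad [u,\overline v]=2\ii\ip uv_\infty .
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi$ be smooth and radial, with $\chi=0$ for $|x|<R+\frac43$ and $\chi=1$ for $|x|>R+\frac53$. Then $\chi u$ is the radiating solution for $\Gamma_0$ with source $F=-2\nabla\chi\cdot\nabla u-u\Delta\chi$. This source is supported in $\overline A$, and Caccioppoli's inequality gives $\|F\|_{L^1}\le C\|u\|$. For $\rho\ge R_0$ we therefore have
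\begin{equation}\label{rep}
u_\rho=\int_AK_\rho(\cdot,y)F(y)\dd y,\qquad u^\infty=\int_AG_0^\infty(\cdot,y)F(y)\dd y .
\end{equation}
By Lemma \ref{flat}, $|u_\rho|+|u^\infty|\le C\|u\|$ and $\|u_\rho-u^\infty\|_{L^1(\Sigma)}\le C\varepsilon(\rho)\|u\|$. The same holds for $v$, and \eqref{est} follows. For \eqref{wr}, insert \eqref{src} into the definition of $[\cdot,\cdot]$, use $u,v=O(\rho^{-1/2})$, and let $\rho\to\infty$.
\end{proof}

Since $R$ can be enlarged in this proof, \eqref{wr} also applies to functions that are outgoing only outside a larger disc, such as $U(\cdot,x)$. The next lemma is the heart of the argument.

\begin{lemma}\label{exact}
Let $z\in S$ and $g=G(\cdot,z)$. Then
\begin{align}
\psi(x)&=\ip{V(\cdot,x)}{g}_\infty\qquad\text{for }x\in E,\label{id1}\\
\Ima\ip\psi g_\infty&=\ip\psi\psi_\infty .\label{id2}
\end{align}
\end{lemma}

\begin{proof}
Put $h=\Ima g=(g-\overline g)/(2\ii)$. By \eqref{wr},
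\begin{equation}\label{key}
[h,u]=\ip ug_\infty\qquad\text{for every outgoing }u .
\end{equation}
The source $\delta_z$ is real, so $h$ solves the source-free problem for $\Gamma_R$. By the definition of $\psi$, the function $h+\psi$ solves the source-free problem for $\Gamma$. Green's representation formula in a large disc, applied to each of these problems, gives
\[
h(x)=[h,G(\cdot,x)],\qquad h(x)+\psi(x)=[h+\psi,U(\cdot,x)]=[h,U(\cdot,x)],
\]
where the last step uses \eqref{wr}. Subtraction gives $\psi(x)=[h,V(\cdot,x)]$, which is \eqref{id1} by \eqref{key}.

The conjugate $h+\overline\psi$ also solves the source-free problem for $\Gamma$. Hence Green's theorem, \eqref{key} and \eqref{wr} yield
\[
0=[h+\psi,h+\overline\psi]=\overline{[h,\psi]}-[h,\psi]+[\psi,\overline\psi]=-2\ii\Ima\ip\psi g_\infty+2\ii\ip\psi\psi_\infty .\qedhere
\]
\end{proof}

We can now prove the resolution theorem.

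\begin{theorem}\label{main}
Let $\Gamma$ be sound-soft, sound-hard or penetrable, and let $R<R_s\le R_r$. Then
\[
\widetilde{\Ind}(z)=\int_\Sigma\kappa(\hat x)\,|\psi^\infty(\hat x,z)|^2\dd s(\hat x)+\eta(z)\qquad\text{for all }z\in S,
\]
where $\|\eta\|_{L^\infty(S)}\le C\big(\varepsilon(R_s)+\varepsilon(R_r)\big)$.
\end{theorem}

In the impenetrable cases this is \cite[Theorem 2.4]{LWY22}. In the penetrable case it implies \cite[Theorem 3.4]{LWY22}, because $\varepsilon(\rho)\le C\rho^{-1/4}$.

\begin{proof}
Let $g=G(\cdot,z)$ and
\[
q(x)=\ip{V(\cdot,x)}{g}_{R_s},\qquad x\in E .
\]
Since $V$ is symmetric, $q$ is the difference of the radiating solutions for $\Gamma$ and $\Gamma_R$ with the source $\kappa\overline g\dd s$ on $\Gamma_s$. Thus $q$ is outgoing. By \eqref{ind} and \eqref{id2},
\begin{equation}\label{eta}
\widetilde{\Ind}(z)=\Ima\ip qg_{R_r},\qquad \eta(z)=\Ima\big(\ip qg_{R_r}-\ip\psi g_\infty\big).
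\end{equation}
By \eqref{id1}, Lemma \ref{pair} and \eqref{bounds}, we have $|\psi|\le C$ on $A$.

Suppose that $R_s\ge R_0$. Comparing the definition of $q$ with \eqref{id1}, and using \eqref{est} and \eqref{bounds}, we get $|q-\psi|\le C\varepsilon(R_s)$ on $A$. A second use of \eqref{est} gives
\[
|\eta(z)|\le|\ip{q-\psi}{g}_{R_r}|+|\ip\psi g_{R_r}-\ip\psi g_\infty|\le C\varepsilon(R_s)+C\varepsilon(R_r).
\]

If $R<R_s<R_0$, then $\varepsilon(R_s)$ is bounded below, so it suffices to bound $\ip qg_{R_r}$. By \eqref{bounds} and the trace theorem, the source $\kappa\overline g\dd s$ is bounded as a functional on $H^1$, uniformly in $R_s$. Hence (W) gives $\|q\|_{H^1(E\cap B_{R_0})}\le C$. The required bound follows from the trace theorem if $R_r<R_0$, and from \eqref{est} if $R_r\ge R_0$.
\end{proof}

\begin{remark}\label{better}
In the impenetrable cases the theorem even holds with $\varepsilon(\rho)=\rho^{-2}$. Written in terms of $u_\rho$ and $v_\rho$, the second identity in \eqref{wr} reads
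\[
\ip uv_\infty-\ip uv_\rho=\frac1{2\ii}\int_\Sigma\big(\overline{v_\rho}\,\partial_\rho u_\rho-u_\rho\,\partial_\rho\overline{v_\rho}\big)\dd s .
\]
The Hankel asymptotics give $|\partial_\rho K_\rho|\le C\rho^{-2}$, so $|\partial_\rho u_\rho|\le C\rho^{-2}\|u\|$ by \eqref{rep}. Thus \eqref{est} holds with $\rho^{-2}$, and the rest of the proof is unchanged.
\end{remark}

\subsection{The far-field reconstruction}

The far-field results of \cite{LWY22} follow from the same identities. Let $w_0(\cdot,d)$ be the total field when a plane wave of direction $d\in-\Sigma$ meets $\Gamma_0$. With $\gamma(\hat x)=e^{\ii\pi/4}/\sqrt{8\pi\kappa(\hat x)}$, formulas \eqref{hankel} and \eqref{fresnel} show that
\begin{equation}\label{g0}
G_0^\infty(\hat x,y)=\gamma(\hat x)\,w_0(y,-\hat x).
\end{equation}
For $\Lambda\in\{\Gamma,\Gamma_R\}$, let $w(\cdot,d,\Lambda)$ be the source-free solution for $\Lambda$ such that $w-w_0$ is outgoing. Let $w^\infty(\cdot,d,\Lambda)$ be the far-field pattern of $w-w_0$. We first recover the mixed reciprocity relation.

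\begin{lemma}\label{mixed}
The far-field patterns of $U(\cdot,y)$ and $G(\cdot,y)$ are $\gamma(\hat x)w(y,-\hat x,\Gamma)$ and $\gamma(\hat x)w(y,-\hat x,\Gamma_R)$, respectively.
\end{lemma}

\begin{proof}
By \eqref{rep}, \eqref{g0} and Green's theorem, $u^\infty(\hat x)=\gamma(\hat x)[w_0(\cdot,-\hat x),u]$ whenever $u$ is outgoing outside some disc. By \eqref{wr}, we may replace $w_0$ by $w$ here. If $u$ is the Green's function for $\Lambda$ with pole $y$, Green's representation formula gives $[w(\cdot,-\hat x,\Lambda),u]=w(y,-\hat x,\Lambda)$.
\end{proof}

The far-field functional of \cite{LWY22} is
\begin{multline*}
\widehat{\Ind}(z)=-\Ima\int_\Sigma\!\int_\Sigma\kappa(\hat x_r)\kappa(\hat x_s)|\gamma(\hat x_r)|^2\gamma(\hat x_s)\,w(z,-\hat x_r,\Gamma_R)\,w(z,-\hat x_s,\Gamma_R)\\
\times\overline{\big(w^\infty(\hat x_s,-\hat x_r,\Gamma)-w^\infty(\hat x_s,-\hat x_r,\Gamma_R)\big)}\dd s(\hat x_r)\dd s(\hat x_s).
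\end{multline*}

\begin{theorem}\label{far}
For all three kinds of surface and every $z\in S$,
\[
\widehat{\Ind}(z)=\int_\Sigma\kappa(\hat x)\,|\psi^\infty(\hat x,z)|^2\dd s(\hat x)=\lim_{R_s,R_r\to\infty}\widetilde{\Ind}(z).
\]
\end{theorem}

\begin{proof}
By Lemma \ref{mixed}, identity \eqref{id1} reads
\[
\psi=\int_\Sigma\kappa(\hat x_r)|\gamma(\hat x_r)|^2\,\overline{w(z,-\hat x_r,\Gamma_R)}\,\big(w(\cdot,-\hat x_r,\Gamma)-w(\cdot,-\hat x_r,\Gamma_R)\big)\dd s(\hat x_r).
\]
The map $u\mapsto u^\infty$ is bounded by Lemma \ref{pair}, so we may take far-field patterns under the integral. Since $g^\infty(\hat x_s)=\gamma(\hat x_s)w(z,-\hat x_s,\Gamma_R)$, we obtain
\[
\widehat{\Ind}(z)=-\Ima\overline{\ip\psi g_\infty}=\Ima\ip\psi g_\infty .
\]
Now apply \eqref{id2} and Theorem \ref{main}.
\end{proof}

\section{The flat Green's function for penetrable interfaces}

This section proves Lemma \ref{flat} in the penetrable case. If $\kappa_1=\kappa_2$, then $G_0=\Phi$ and \eqref{hankel} applies, so let $\kappa_1\ne\kappa_2$. Reflection in $\Gamma_0$ exchanges the two wave numbers, and we assume nothing about their order. It therefore suffices to consider $x=\rho(\cos\theta,\sin\theta)$ with $0<\theta<\pi$.

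For $\xi\in\R$, let $\beta_k=\sqrt{\kappa_k^2-\xi^2}$, $k=1,2$, with nonnegative real and imaginary parts. Put $j=1$ if $y_2>0$ and $j=2$ otherwise. The Fourier transform in $x_1$ gives the classical Sommerfeld integral (see, for example, \cite[Section 2]{LYZZ22}), which we write as
\begin{equation}\label{somm}
G_0(x,y)=\mathbf 1_{\{y_2>0\}}\big(\Phi(x,y)-\Phi(x,y')\big)+\frac{\ii}{2\pi}\int_\R e^{\ii\xi(x_1-y_1)+\ii\beta_1x_2}\,a(\xi)\dd\xi,
\end{equation}
where $a(\xi)=e^{\ii\beta_j|y_2|}/(\beta_1+\beta_2)$. The first term is covered by \eqref{hankel}.

The amplitude $a$ is absolutely continuous and satisfies
\begin{equation}\label{bv}
\sup_\R|a|+\int_\R|a'|\dd\xi\le C\qquad\text{uniformly for }y\in A .
\end{equation}
Indeed, $\beta_1+\beta_2$ never vanishes. For $|\xi|\le\kappa_1+\kappa_2$ we thus have $|a'|\le C(|\beta_1'|+|\beta_2'|)$, which is integrable. For larger $|\xi|$, the function $\ii a$ is positive and decreasing in $|\xi|$. We split the integral in \eqref{somm} at $|\xi|=\kappa_1$.

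\medskip\noindent\emph{The evanescent part.}
For $|\xi|>\kappa_1$, the factor $e^{\ii\beta_1x_2}$ is positive, decreasing in $|\xi|$, and at most $e^{-(|\xi|-\kappa_1)x_2}$. This part of the integral is therefore at most $C/x_2$ in modulus. By \eqref{bv} and one integration by parts, it is also at most $C/|x_1-y_1|$. Since $|y|\le\rho/2$, one of $x_2$ and $|x_1-y_1|$ is at least $\rho/4$. Hence this part is $O(\rho^{-1})$.

\medskip\noindent\emph{The propagating part.}
With $\xi=\kappa_1\cos t$ and $\lambda=\kappa_1\rho$, the integral over $|\xi|<\kappa_1$ becomes
\[
J(\theta)=\int_0^\pi e^{\ii\lambda\cos(t-\theta)}b(t)\dd t,\qquad b(t)=\kappa_1\sin t\;e^{-\ii\kappa_1y_1\cos t}\,a(\kappa_1\cos t).
\]
Here $b(0)=b(\pi)=0$, and $\|b'\|_{L^1(0,\pi)}\le C$ by \eqref{bv}. Define
\[
Q(s)=\int_{\pm\pi/2}^se^{\ii\lambda\cos t}\dd t\qquad\text{for }0<\pm s<\pi .
\]
The function $1/\sin t$ is monotone on the interval of integration, so an integration by parts gives $|Q(s)|\le C/(\lambda|\sin s|)$. Estimating trivially on the set where $|\sin t|<\lambda^{-1/2}$ then gives $|Q(s)|\le C\lambda^{-1/2}$. Together these bounds yield
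\begin{equation}\label{Q}
\|Q\|_{L^\infty}\le C\lambda^{-1/2},\qquad \|Q\|_{L^1(-\pi,\pi)}\le C\lambda^{-1}\log(2+\lambda).
\end{equation}
At the origin, $Q$ jumps by $-c_\lambda$, where the stationary phase formula gives
\[
c_\lambda=\int_{-\pi/2}^{\pi/2}e^{\ii\lambda\cos t}\dd t=\sqrt{2\pi/\lambda}\;e^{\ii(\lambda-\pi/4)}+O(\lambda^{-1}).
\]
Integrating by parts on $(0,\theta)$ and on $(\theta,\pi)$, we find
\[
J(\theta)=c_\lambda b(\theta)-\int_0^\pi Q(t-\theta)\,b'(t)\dd t .
\]
By \eqref{Q} and Fubini's theorem,
\[
|J(\theta)|\le C\lambda^{-1/2},\qquad \int_0^\pi|J(\theta)-c_\lambda b(\theta)|\dd\theta\le C\lambda^{-1}\log(2+\lambda).
\]

\medskip
Multiplying \eqref{somm} by $\rho^{1/2}e^{-\ii\lambda}$ and collecting these estimates proves Lemma \ref{flat}, with
\begin{equation}\label{fresnel}
G_0^\infty(\hat x,y)=\frac{e^{\ii\pi/4}}{\sqrt{8\pi\kappa_1}}\Big(\mathbf 1_{\{y_2>0\}}\big(e^{-\ii\kappa_1\hat x\cdot y}-e^{-\ii\kappa_1\hat x\cdot y'}\big)+2b(\theta)\Big).\qquad\square
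\end{equation}

At $\xi=\kappa_1\cos\theta$ we have $2b(\theta)=\frac{2\beta_1}{\beta_1+\beta_2}e^{-\ii\xi y_1+\ii\beta_j|y_2|}$. The bracket in \eqref{fresnel} is therefore the Fresnel field $w_0(y,-\hat x)$, as stated in \eqref{g0}.

\section{Conclusion}

The resolution theorem of \cite{LWY22} reduces to Green's representation formula, conservation of energy, and an averaged far-field estimate for the flat surface. The same proof covers all three kinds of surface and both kinds of data. It needs no pointwise bounds on $\Gamma$ or at the corners of $\Gamma_R$.

We do not claim that the penetrable rate is optimal. For a related functional with a flat background, a remainder of order $\rho^{-1}$ is stated in \cite{LY22}, based on a radial derivative estimate that is quoted there without proof. By the proof of Theorem \ref{main}, any improvement of \eqref{est} passes directly to the remainder, as Remark \ref{better} illustrates.

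\end{document}
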